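\documentclass[a4paper,12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\widetilde{\mathcal{D}}^s(\Omega)}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The effect of curvature on the number of solutions\\ to the fractional Hardy--Sobolev equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent
{\bf Abstract.} We consider the critical Hardy--Sobolev equation for the Spectral Dirichlet Laplacian of order $s\in(0,1]$, with the singular point on the boundary. If the mean curvature at this point is negative and the exponent is close enough to the Hardy exponent, the equation has infinitely many solutions. No sign condition is imposed on the individual principal curvatures, which appears to be new even for $s=1$. If all principal curvatures are non-positive and one is negative, we obtain infinitely many solutions for every exponent.

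\medskip
\noindent
{\bf 2020 Mathematics Subject Classification:} 35R11, 35B33, 35J20, 35B45}

\section{Introduction}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded smooth domain with $0\in\partial\Omega$. This paper is about the number of solutions to the problem
\begin{equation}
\label{main}
(-\Delta)^s_{Sp}u=\frac{|u|^{2^*_\sigma-2}u}{|x|^{(s-\sigma)2^*_\sigma}}\quad\mbox{in}\quad\Omega,\qquad u\in\DD,
\end{equation}
where $0<\sigma<s\leq1$, $n>2s$ and $2^*_\sigma=\frac{2n}{n-2\sigma}$. It is the Euler--Lagrange equation of the Hardy--Sobolev inequality for the \textit{Spectral Dirichlet Laplacian}; the endpoint $\sigma=0$ corresponds to the Hardy inequality. Because of the dilation invariance, compactness can be lost at the origin, and the shape of $\partial\Omega$ there plays a decisive role. We denote by $\kappa_1,\dots,\kappa_{n-1}$ the principal curvatures of $\partial\Omega$ at the origin (positive for a ball) and put $H=\kappa_1+\dots+\kappa_{n-1}$.

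For $s=1$ the known conditions for one solution and for infinitely many are different:
\begin{itemize}
\item The best constant \textit{is attained}, and so (\ref{main}) has a positive solution, if $H<0$. This was proved by Ghoussoub and Robert \cite{GR1}, after \cite{GK}; weaker conditions are given in \cite{DN}.
\item There are \textit{infinitely many solutions} if all $\kappa_i\leq0$ and at least one of them is negative \cite{GR2}. The multiplicity results for related equations in \cite{YY,GMR} also assume a sign of each principal curvature.
\end{itemize}
The difference comes from the limit problem in the half-space. Its ground states are axially symmetric and feel only $H$. Its sign-changing solutions need not be symmetric, and they weigh the principal curvatures unequally. As far as we know, infinitely many solutions have not been obtained from the condition $H<0$ alone for any exponent.

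For $s<1$ Ustinov \cite{U} proved that the best constant is attained if the boundary is concave on average at the origin, in particular if $H<0$. He also showed that star-shaped domains carry no positive solution. We know of no multiplicity theorem for (\ref{main}) with $s<1$; the fractional Brezis--Nirenberg problem is treated in \cite{YYY}.

\medskip
For all $s\in(0,1]$ we establish the following:
\begin{itemize}
\item If $H<0$, then there is $\sigma_0=\sigma_0(n,s,\Omega)>0$ such that (\ref{main}) has \textit{infinitely many solutions} for every $\sigma<\sigma_0$ (Theorem \ref{th_mean}). Some principal curvatures may be positive and arbitrarily large.
\item If all $\kappa_i\leq0$ and at least one is negative, then (\ref{main}) has \textit{infinitely many solutions} for every $\sigma\in(0,s)$ (Theorem \ref{th_princ}). For $s=1$ this is the theorem of \cite{GR2}, with a short proof.
\end{itemize}
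For $n\geq3$ we do not prove that $H<0$ suffices for all $\sigma\in(0,s)$; that question remains open.

The general scheme, subcritical approximation and a Pohozhaev identity at an intermediate scale, is due to Devillanova and Solimini \cite{DS} and to \cite{GR2}. The new step concerns the mean curvature. We cut the nonlinearity off at a slope lying between the first two angular Hardy constants of the half-space. For the modified equation \textit{every} limit profile is axially symmetric, whatever its sign and energy. We then show that for small $\sigma$ no solution of the modified equation reaches the cut-off level. This part uses a convexity argument of the kind familiar from the theory of embedded eigenvalues, cf. \cite{Kato}.

\medskip
Sec. 2 collects known facts. Sec. 3 contains local estimates, the Pohozhaev identity and the passage to the half-space. The compactness theorem is proved in Sec. 4. Secs. 5 and 6 are devoted to the two multiplicity theorems, and Sec. 7 to the estimate which removes the cut-off.

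\textbf{Notation}: $x=(x',x_n)\in\R^n$, $X=(x,t)\in\R^n\times\R_+$, $\mathbb{K}_r=\{r<|X|<2r\}$. The function $\varphi_r(X)=\varphi(|X|/r)$ is a smooth cut-off, $0\leq\varphi_r\leq1$, equal to $1$ for $|X|<r/2$ and to $0$ for $|X|>r$. We put
\begin{equation*}
a:=n-2s,\qquad p:=2^*_\sigma-1,\qquad d\mu:=|x|^{-n}dx,\qquad v:=|x|^{a/2}u,
\end{equation*}
and in the same way $v_j$ and $V$ correspond to $u_j$ and $U$. We fix a number $\beta\in(1,\frac a2+1)$. The letters $C,c$ denote positive constants, which never depend on the index of a sequence.

\section{Preliminaries}
After a dilation and a rotation we have $\Omega\subset\{|x|<1\}$, and near the origin $\Omega=\{x_n>F(x')\}$ with $F(x')=\frac12\sum\kappa_ix_i^2+O(|x'|^3)$. Thus the outer normal $\nu$ satisfies
\begin{equation}
\label{normal}
\langle x,\nu\rangle=\frac12\sum_{i=1}^{n-1}\kappa_ix_i^2+O(|x|^3).
\end{equation}
We fix $r_*>0$ such that $\nu_n\leq-\frac12$ on $\partial\Omega\cap\{|x|<4r_*\}$.

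The operator $(-\Delta)^s_{Sp}$ is the spectral power of the Dirichlet Laplacian, and $\DD$ is its form domain, with the norm $\|u\|^2=\langle(-\Delta)^s_{Sp}u,u\rangle$. This norm dominates the $\dot H^s(\R^n)$ norm of $u$ extended by zero \cite{MN}. Hence the Hardy and Sobolev inequalities read
\begin{equation}
\label{HS}
\|v\|_{L_2(\mu)}+\|v\|_{L_{2^*_s}(\mu)}\leq C\|u\|.
\end{equation}

For $s<1$ put $\CC=\Omega\times\R_+$ and $\Sigma=\partial\Omega\times\R_+$, and let $w$ be the Stinga--Torrea extension of $u$ \cite{ST}. It solves $\mathrm{div}(t^{1-2s}\nabla w)=0$ in $\CC$ and has the least energy among all extensions of $u$ vanishing on $\Sigma$. With a suitable constant $C_s$,
\begin{equation*}
\|u\|^2=\int_\CC|\nabla w|^2dm,\qquad dm:=C_st^{1-2s}dX,\qquad(-\Delta)^s_{Sp}u=-C_s\lim_{t\to0}t^{1-2s}w_t.
\end{equation*}
On hypersurfaces $dm$ denotes the surface measure with the same weight. For $s=1$ we put $X=x$, $w=u$, $\CC=\Omega$, $\Sigma=\partial\Omega$ and $dm=dx$; the arguments below then cover this case too. The corresponding sets for the half-space $\R^n_+$ are $\CC_+$ and $\Sigma_+$.

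If $(-\Delta)^s_{Sp}u=f$, then by \cite{ST}
\begin{equation}
\label{repr}
w(X)=\frac1{\Gamma(s)}\int_0^\infty\int_\Omega e^{-t^2/4\tau}P_\tau(x,z)f(z)\,dz\,\tau^{s-1}d\tau,
\end{equation}
where $P_\tau$ is the Dirichlet heat kernel (for $s=1$ take $t=0$).

\begin{prop}[\cite{Davies,Zhang}]
For all $\tau>0$, with $d(x)=\mathrm{dist}(x,\partial\Omega)$,
\begin{equation*}
0\leq P_\tau(x,z)\leq C\tau^{-n/2}\min\Bigl(1,\frac{d(x)d(z)}\tau\Bigr)e^{-c|x-z|^2/\tau}.
\end{equation*}
\end{prop}
\noindent Write $f=|x|^{-(n+2s)/2}h$. Since $d(x)\leq|x|$, integration in $\tau$ gives
\begin{equation}
\label{kernel}
|X|^{a/2}|w(X)|\leq\int_\Omega k(X,z)|h(z)|\,d\mu(z),\qquad k:=\frac{C(|X||z|)^{a/2}}{|X-z|^a}\min\Bigl(1,\frac{|X||z|}{|X-z|^2}\Bigr).
\end{equation}
The kernel $k$ is dilation invariant and decays like the ratio of $|X|$ and $|z|$ to the power $\frac a2+1$. Therefore
\begin{equation}
\label{kint}
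\sup_X\int_{\R^n}\Bigl[k(X,z)\max\Bigl(\frac{|X|}{|z|},\frac{|z|}{|X|}\Bigr)^\beta\Bigr]^qd\mu(z)<\infty\qquad\mbox{for}\quad1\leq q<\frac na.
\end{equation}

We also need the increasing sequence of angular Hardy constants
\begin{equation*}
\Lambda_\ell:=4^s\,\Gamma^2\Bigl(\frac{n+2s+2\ell}4\Bigr)\Big/\,\Gamma^2\Bigl(\frac{n-2s+2\ell}4\Bigr),\qquad\ell=0,1,2,\dots
\end{equation*}
\begin{prop}[\cite{Yafaev}]
\label{pr_hardy}
Let $Y$ be a spherical harmonic of degree $\ell$. On functions $U=\phi(|x|)Y(x/|x|)$ the sharp constant in the inequality $\langle(-\Delta)^sU,U\rangle\geq\Lambda\int_{\R^n}|x|^{-2s}U^2dx$ is $\Lambda_\ell$. Moreover, $(-\Delta)^s(|x|^{-a/2}Y)=\Lambda_\ell|x|^{-2s-a/2}Y$.
\end{prop}
\noindent By odd reflection, $\Lambda_1$ is the sharp Hardy constant in $\R^n_+$. For functions in $\R^n_+$ which are also odd in a tangential direction the inequality holds with $\Lambda_2$.

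We call a function $g$ on $\R$ \textbf{admissible} if it is odd, non-decreasing and locally Lipschitz. Its primitive $G$, $G(0)=0$, satisfies $0\leq G(v)\leq g(v)v$. For $\eps\in[0,1]$ consider the problem
\begin{equation}
\label{gen}
(-\Delta)^s_{Sp}u=|x|^{\eps-\frac{n+2s}2}g(v)\quad\mbox{in}\quad\Omega
\end{equation}
and the functional
\begin{equation*}
J_\eps[u]:=\frac12\|u\|^2-\int_\Omega\mathcal{F}(x,u)\,dx,\qquad\mathcal{F}(x,u):=|x|^{\eps-n}G(|x|^{a/2}u).
\end{equation*}
Problem (\ref{main}) is (\ref{gen}) with $\eps=0$ and $g(v)=|v|^{p-1}v$. By a \textbf{solution} of (\ref{gen}) we mean a solution in $\DD$. By a \textbf{tempered solution} we mean a function $u$, possibly of infinite energy, for which $v$ is bounded and $u=w(\cdot,0)$, where $w$ is given by (\ref{repr}) and $f$ is the right-hand side of (\ref{gen}).

A \textbf{profile} for $g$ is a function $W$ in $\CC_+$, with trace $U$ at $t=0$, such that $W=0$ on $\Sigma_+$, $|W|\leq C|X|^{-a/2}$, and
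\begin{equation}
\label{profile}
\int_{\CC_+}\nabla W\cdot\nabla\phi\,dm=\int_{\R^n_+}g(V)\,|x|^{a/2}\phi\,d\mu
\end{equation}
for all test functions $\phi$ vanishing on $\Sigma_+$, near the origin and near infinity.

\section{Local estimates and the Pohozhaev identity}
\begin{lemma}
\label{l_bound}
Let $|g(v)|\leq|v|^p$. Then every solution of (\ref{gen}) is tempered, $v$ is continuous in $\overline\Omega$, and $v=0$ on $\partial\Omega$, including the origin. Moreover, $\sup|v|$ is bounded in terms of $\|u\|$, uniformly in $\eps$.
\end{lemma}
\begin{proof}
By (\ref{HS}), $v\in L_q(\mu)$ with $q=2^*_s$. From (\ref{kernel}), (\ref{kint}) and the Young inequality we get $v\in L_{q'}(\mu)$ whenever $\frac pq-\frac{2s}n<\frac1{q'}\leq\frac pq$. Since $\frac{p-1}{2^*_s}<\frac{2s}n$, each step lowers $\frac1q$ by a fixed amount. After finitely many steps we reach a finite $q$ with $\frac pq<\frac{2s}n$. Then the H\"older inequality in (\ref{kernel}) shows that $v$ is bounded and tends to zero at the origin. The other statements follow from (\ref{repr}).
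\end{proof}

For a smooth function $\chi(X)$ we put
\begin{equation*}
\PP_\chi[w]:=\int_\CC\Bigl[(\nabla\chi\cdot\nabla w)\Bigl(X\cdot\nabla w+\frac a2w\Bigr)-\frac{X\cdot\nabla\chi}2|\nabla w|^2\Bigr]dm+\int_\Omega(x\cdot\nabla_x\chi)\,\mathcal{F}\,dx.
\end{equation*}
The next lemma gives local forms of the identities of Rellich and Pohozhaev; cf. \cite[Sec. 3]{U}, and see \cite{BBGT} for a global identity.

\begin{lemma}
\label{l_poh}
Let $u$ be a tempered solution, and let $\chi$ be compactly supported in $\{0<|X|<4r_*\}$. Then
\begin{gather}
\label{rellich}
\frac12\int_\Sigma\chi\nu_n|\nabla w|^2dm=\int_\CC\Bigl[w_{x_n}\nabla\chi\cdot\nabla w-\frac{\chi_{x_n}}2|\nabla w|^2\Bigr]dm+\int_\Omega\bigl(\chi_{x_n}\mathcal{F}+\chi\mathcal{F}_{x_n}\bigr)dx,\\
\label{poh}
\frac12\int_\Sigma\chi\langle x,\nu\rangle|\nabla w|^2dm=\eps\int_\Omega\chi\mathcal{F}\,dx+\PP_\chi[w].
\end{gather}
The same identities hold for profiles, with $\eps=0$ and any $\chi$ compactly supported in $\{X\neq0\}$.
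\end{lemma}
\begin{proof}
Multiply the equation by $\chi w_{x_n}$ and by $\chi(X\cdot\nabla w+\frac a2w)$, respectively, and integrate by parts. We use that $\nabla w$ is normal to $\Sigma$ and that
\begin{equation*}
n\mathcal{F}+x\cdot\nabla_x\mathcal{F}=\eps\mathcal{F}+\tfrac a2u\mathcal{F}_u.
\end{equation*}
For $s=1$ the required regularity is classical. For $s<1$ we integrate over $\{t>\delta\}$, where $w$ is smooth up to $\Sigma$, and let $\delta\to0$. It is enough to know that, away from the origin and up to $\partial\Omega$,
\begin{equation}
\label{traces}
w(\cdot,t)\to u\quad\mbox{in}\quad H^1_{loc},\qquad-C_st^{1-2s}w_t\to f\quad\mbox{in}\quad L_{2,loc}.
\end{equation}
The convergence of the integrals over $\Sigma$ then follows from (\ref{rellich}) with $\chi\geq0$.

To check (\ref{traces}), write $f=\zeta f+(1-\zeta)f$, where the cut-off $\zeta$ vanishes near the origin and equals $1$ near the set under consideration. There the second term contributes to (\ref{repr}) a smooth function of $(x,t^2)$. If $\zeta f\in\widetilde H^\theta(\Omega)$ with $0\leq\theta\leq1$, then the first term contributes to $u$ a function in $\widetilde H^{\min(\theta+2s,1)}(\Omega)$. Composition with the Lipschitz function $g$ preserves these spaces. Starting from $\theta=0$, after finitely many steps we get $\zeta f\in H^1_0(\Omega)$. Now (\ref{traces}) follows from the eigenfunction expansion of the extension.

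A profile can be reflected oddly in $x_n$. Difference quotients in $x$ then show that $\nabla_xW$ is locally in $H^1(m)$. Together with the equation $(t^{1-2s}W_t)_t=-t^{1-2s}\Delta_xW$ this gives (\ref{traces}).
\end{proof}

We measure a tempered solution at the scale $r$ by
\begin{equation*}
M(r):=\sup_{z\in\Omega}\ \min\Bigl(\frac r{|z|},\frac{|z|}r\Bigr)^\beta|g(v(z))|.
\end{equation*}
Directly from the definition,
\begin{equation}
\label{slow}
M(r')\leq M(r)\max(r/r',r'/r)^\beta.
\end{equation}

\begin{lemma}
\label{l_est}
With constants independent of $g$, $\eps$ and $u$,
\begin{gather}
\label{est1}
|X|^{a/2}|w(X)|\leq C_0M(|X|),\qquad\int_{\CC\cap\mathbb{K}_r}|\nabla w|^2dm\leq CM(r)^2,\\
\label{est2}
\int_{\Sigma\cap\mathbb{K}_r}|\langle x,\nu\rangle|\,|\nabla w|^2dm\leq Cr^2\int_{\Sigma\cap\mathbb{K}_r}|\nabla w|^2dm\leq CrM(r)^2\qquad(r\leq r_*).
\end{gather}
\end{lemma}
\begin{proof}
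The pointwise bound follows from (\ref{kernel}) and (\ref{kint}). It gives $G(v)\leq g(v)v\leq CM(|x|)^2$. Testing the equation with $\chi w$ we have
\begin{equation}
\label{energy}
\int_\CC\chi|\nabla w|^2dm=-\int_\CC w\nabla\chi\cdot\nabla w\,dm+\int_\Omega\chi|x|^\eps g(v)v\,d\mu.
\end{equation}
Taking for $\chi$ the square of a cut-off around $\mathbb{K}_r$, we obtain the second bound in (\ref{est1}). Then (\ref{est2}) follows from (\ref{normal}) and from (\ref{rellich}) with such a cut-off.
\end{proof}

We say that a tempered solution is \textbf{balanced} if $\PP_{\varphi_r}[w]\to0$ as $r\to0$. By (\ref{est1}), $|\PP_{\varphi_r}[w]|\leq CM(r)^2$. Hence the solutions in Lemma \ref{l_bound} are balanced. For a balanced solution, (\ref{poh}) remains valid for $\chi$ constant near the origin: apply it to $\chi(1-\varphi_r)$ and use (\ref{est2}) as $r\to0$.

\begin{lemma}
\label{l_limit}
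Let $u_j$ be tempered solutions of (\ref{gen}) with $g=g_j$ and $\eps=\eps_j\to0$, where $g_j$ converge locally uniformly to an admissible function $g$. Suppose that for some points $x_j\in\Omega$, $r_j:=|x_j|$, and numbers $0\leq\delta_j\to0$,
\begin{equation}
\label{growth}
|v_j(x_j)|\geq c,\qquad|v_j(x)|+|g_j(v_j(x))|\leq C\max(1,|x|/r_j)^{\delta_j}.
\end{equation}
Then, along a subsequence, one of the following holds.
\begin{enumerate}
\item $\inf r_j>0$, and $w_j$ converge to the extension of a non-trivial tempered solution of (\ref{gen}) with $\eps=0$.
\item $r_j\to0$, and $W_j(X):=r_j^{a/2}w_j(r_jX)$ converge to a non-trivial profile $W$ for $\theta g$, where $\theta=\lim r_j^{\eps_j}\in(0,1]$. For every continuous $\chi$ compactly supported in $\{X\neq0\}$,
\begin{equation}
\label{bconv}
\int_{r_j^{-1}\Sigma}\chi|\nabla W_j|^2dm\to\int_{\Sigma_+}\chi|\nabla W|^2dm.
\end{equation}
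\end{enumerate}
In both cases the functions, extended by zero, converge strongly in $H^1(m)$ on compact subsets of $\{X\neq0\}$, and their traces converge a.e.
\end{lemma}
\begin{proof}
We treat the second case; the first is the same without rescaling, and there we pass to the limit in (\ref{repr}). By (\ref{growth}), $M_j(r)\leq C\max(1,r/r_j)^{\delta_j}$ for large $j$. By (\ref{est1}) the functions $W_j$ are locally bounded in $L_\infty$ and in $H^1(m)$. A subsequence converges weakly to a function $W$ with $|W|\leq C|X|^{-a/2}$, and the traces converge a.e. The domains $r_j^{-1}\Omega$ converge smoothly to $\R^n_+$, so $W$ is a profile for $\theta g$, with $\theta\in[0,1]$.

By (\ref{kernel}),
\begin{equation*}
c\leq\int_\Omega k(x_j,z)|z|^{\eps_j}|g_j(v_j(z))|\,d\mu(z).
\end{equation*}
After rescaling, the integrands are uniformly integrable and tight, by (\ref{kint}) and (\ref{growth}). Hence $\theta g(V)\not\equiv0$, that is, $\theta>0$ and $W\not\equiv0$.

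The right-hand side of (\ref{energy}) passes to the limit, which gives the strong convergence. Then the right-hand side of (\ref{rellich}) passes to the limit too. As $\nu_n\to-1$, this yields (\ref{bconv}).
\end{proof}

\section{Compactness}
For a profile $W$ with $\int_{\Sigma_+}|x|^2|\nabla W|^2dm<\infty$ put
\begin{equation*}
\mathcal{K}[W]:=\sum_{i=1}^{n-1}\kappa_i\int_{\Sigma_+}x_i^2|\nabla W|^2dm.
\end{equation*}
We say that $g$ satisfies the \textbf{curvature condition} if $\mathcal{K}[W]<0$ for every such non-trivial profile of finite energy for $\theta g$, $0<\theta\leq1$.

For a non-trivial profile each integral in $\mathcal{K}[W]$ is positive. Otherwise $\nabla W=0$ on $\Sigma_+$, and $W$ extended by zero solves the equation across $\Sigma_+$. This forces $W\equiv0$: for $s<1$ by analyticity in $\{t>0\}$, and for $s=1$ by unique continuation with a locally bounded potential.

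\begin{theorem}
\label{th_comp}
Let $g$ be admissible, $|g(v)|\leq|v|^p$, and let $g$ satisfy the curvature condition. Let $u_j$ be solutions of (\ref{gen}) with $\eps=\eps_j\to0$, bounded in $\DD$. Then a subsequence converges in $\DD$ to a solution $u$ of (\ref{gen}) with $\eps=0$, and $J_{\eps_j}[u_j]\to J_0[u]$.
\end{theorem}
\begin{proof}
By Lemma \ref{l_bound}, $|v_j|\leq C$. We may assume that $u_j$ converge weakly and a.e. to a solution $u$ with $\eps=0$. Applying (\ref{kernel}) to $u_j-u$, we see that $v_j\to v$ uniformly outside any neighbourhood of the origin.

Choose $\eta>0$ with $C_0\eta^{p-1}\leq\frac12$, and then $r_0>0$ such that $|v|<\eta$ for $|x|\leq r_0$. Put
\begin{equation*}
\rho_j:=\max\{|x|:\ |x|\leq r_0,\ |v_j(x)|\geq\eta\},
\end{equation*}
and $\rho_j=0$ if this set is empty. Then $\rho_j\to0$.

If $\rho_j<|z|\leq r_0$, then $|g(v_j(z))|\leq\eta^{p-1}|v_j(z)|\leq\frac12M_j(|z|)$. By (\ref{slow}), such points contribute at most $\frac12M_j(r)$ to the supremum defining $M_j(r)$. At the other points we use $|g(v_j)|\leq C$. This gives
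\begin{equation}
\label{neck}
M_j(r)\leq C\bigl[\min(1,\rho_j/r)^\beta+r^\beta\bigr].
\end{equation}

If $\rho_j=0$ along a subsequence, then $|v_j|\leq C|x|^\beta$. By dominated convergence,
\begin{equation*}
\|u_j\|^2=\int_\Omega|x|^{\eps_j}g(v_j)v_j\,d\mu\to\|u\|^2,\qquad J_{\eps_j}[u_j]\to J_0[u],
\end{equation*}
and the theorem follows.

Suppose that $\rho_j>0$ for all large $j$. Lemma \ref{l_limit} with $r_j=\rho_j$ gives a non-trivial profile $W$, which has finite energy. Apply (\ref{poh}) with $\chi=\varphi_{R_j}$, $R_j=\sqrt{\rho_j}$. Since $\eps_j\mathcal{F}\geq0$ and $\beta>1$, (\ref{neck}) gives
\begin{equation}
\label{lower}
\frac1{\rho_j}\int_\Sigma\varphi_{R_j}\langle x,\nu\rangle|\nabla w_j|^2dm\geq-\frac{CM_j(R_j)^2}{\rho_j}\geq-C\rho_j^{\beta-1}\to0.
\end{equation}
For $r\leq R_j$ the first term in (\ref{neck}) dominates. So by (\ref{est2}) the shell $\mathbb{K}_r$ with $r=2^l\rho_j$, $l\in\mathbb{Z}$, contributes to the left-hand side of (\ref{lower}) at most
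\begin{equation*}
C\,2^l\min(1,2^{-2\beta l})
\end{equation*}
in absolute value. This bound is summable in $l$, and it also holds with $|x|^2$ in place of $\langle x,\nu\rangle$. Hence $\mathcal{K}[W]$ is defined, and by (\ref{normal}) and (\ref{bconv}) the left-hand side of (\ref{lower}) tends to $\frac12\mathcal{K}[W]<0$. This is a contradiction.
\end{proof}

\section{Non-positive principal curvatures}
We first show that the minimax levels grow uniformly in $\eps$.

\begin{lemma}
\label{l_genus}
For every $\varrho>0$ there are $N\in\mathbb{N}$ and an odd continuous map from
\begin{equation*}
\mathcal{Z}_\varrho:=\Bigl\{u\in\DD:\ \|u\|=\varrho,\ \int_\Omega|v|^{p+1}d\mu\geq1\Bigr\}
\end{equation*}
into $\R^N\setminus\{0\}$.
\end{lemma}
\begin{proof}
Extend $u$ by zero and put $v^{(l)}(x)=v(2^lx)$ on $\mathbb{A}=\{1<|x|<2\}$. By (\ref{HS}) and the comparison with the $\dot H^s$ norm, $\sum_l\|v^{(l)}\|^2_{H^s(\mathbb{A})}\leq C\varrho^2$. For $u\in\mathcal{Z}_\varrho$ the Sobolev embedding gives
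\begin{equation*}
1\leq C\varrho^2\sup_l\|v^{(l)}\|_{L_{p+1}(\mathbb{A})}^{p-1}.
\end{equation*}
As $p+1<2^*_s$, one of the functions $v^{(l)}$ lies in a fixed compact subset of $L_2(\mathbb{A})\setminus\{0\}$. Choose finitely many $e_i\in L_2(\mathbb{A})$ such that $\max_i|\langle\cdot,e_i\rangle|\geq1$ on this subset, and arrange the numbers $\langle v^{(l)},e_i\rangle$ in a sequence $\xi(u)$.

The map $\xi:\mathcal{Z}_\varrho\to\ell_2$ is odd and continuous. We have $\|\xi\|_{\ell_\infty}\geq1$ and $\|\xi\|_{\ell_2}^2\leq N$ for some $N\in\mathbb{N}$. So the decreasing rearrangement of $|\xi|$ satisfies $\xi_1^*\geq1>\xi^*_{N+1}$.

Where $\xi^*_i>\xi^*_{i+1}$, the set of the positions of the $i$ largest entries is locally constant. Let $\omega_i$ be the sign of the entry at the first of these positions. The functions $\omega_i(\xi^*_i-\xi^*_{i+1})$, $1\leq i\leq N$, extended by zero, are odd and continuous, and they do not vanish simultaneously.
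\end{proof}

\begin{lemma}
\label{l_minimax}
Let $g$ be admissible and $|g(v)|\leq|v|^p$. Assume that
\begin{enumerate}
\item[(a)] the functionals $J_{1/j}$, $j\in\mathbb{N}$, satisfy the Palais--Smale condition;
\item[(b)] for every $k$ there are $j_k$ and a $k$-dimensional subspace $E_k\subset\DD$ such that $J_{1/j_k}[u]\to-\infty$ as $u\to\infty$ in $E_k$;
\item[(c)] any sequence of critical points $u_j$ of $J_{1/j}$ with bounded critical values is bounded in $\DD$;
\item[(d)] $g$ satisfies the curvature condition.
\end{enumerate}
Then (\ref{gen}) with $\eps=0$ has a sequence of solutions along which $J_0\to+\infty$.
\end{lemma}
\begin{proof}
Let $D_k\subset E_k$ be a closed ball centered at zero, of radius at least $k$, such that $J_{1/j_k}\leq0$ on $\partial D_k$. Since $|x|<1$ in $\Omega$, we have $J_{1/j}\leq J_{1/j_k}$ for $j\geq j_k$. For such $j$ put
\begin{equation*}
c_{k,j}:=\inf_\gamma\max_{D_k}J_{1/j}\circ\gamma\leq\max_{D_k}J_{1/j_k},
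\end{equation*}
where $\gamma:D_k\to\DD$ runs over the odd continuous maps equal to the identity on $\partial D_k$. If $c_{k,j}>0$, it is a critical value, by (a) and the equivariant deformation lemma \cite{Rab}.

Fix $\varrho>2$, take $N$ from Lemma \ref{l_genus}, and let $k>\max(N,\varrho)$. The set $\{u\in D_k:\|\gamma(u)\|<\varrho\}$ is a symmetric open neighbourhood of zero in $E_k$, and $\|\gamma\|=\varrho$ on its boundary. By the Borsuk--Ulam theorem, $\gamma$ cannot map this boundary into $\mathcal{Z}_\varrho$. Hence $c_{k,j}\geq\frac12\varrho^2-1$ for all $j\geq j_k$.

Now let $j\to\infty$ with $k$ fixed. By (c), (d) and Theorem \ref{th_comp} we obtain a solution with $\eps=0$ and $J_0\geq\frac12\varrho^2-1$. It remains to recall that $\varrho$ is arbitrary.
\end{proof}

\begin{theorem}
\label{th_princ}
Let $\kappa_i\leq0$ for all $i$, and let $H<0$. Then for every $\sigma\in(0,s)$ the problem (\ref{main}) has a sequence of solutions $u_k$ with $\|u_k\|\to\infty$.
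\end{theorem}
\begin{proof}
We apply Lemma \ref{l_minimax} to $g(v)=|v|^{p-1}v$. For $\eps>0$ the map $u\mapsto v$ is compact from $\DD$ to $L_{p+1}(|x|^\eps\mu)$, which gives (a). Any subspace can be taken in (b). At a critical point $J_\eps[u]=(\frac12-\frac1{p+1})\|u\|^2$, which gives (c). Finally, (d) holds because each integral in $\mathcal{K}[W]$ is positive.
\end{proof}

\section{Negative mean curvature}
\begin{theorem}
\label{th_mean}
Let $H<0$. Then there is $\sigma_0=\sigma_0(n,s,\Omega)\in(0,s)$ such that for every $\sigma\in(0,\sigma_0)$ the problem (\ref{main}) has a sequence of solutions $u_k$ with $\|u_k\|\to\infty$. The functions $|x|^{a/2}u_k$ are uniformly bounded.
\end{theorem}

For each $\eps\geq0$ the problem
\begin{equation}
\label{eigen}
(-\Delta)^s_{Sp}u=\lambda|x|^{\eps-2s}u,\qquad u\in\DD,
\end{equation}
has at most countably many eigenvalues, since eigenfunctions with different $\lambda$ are orthogonal. We fix a number
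\begin{equation*}
\lambda\in(\Lambda_1,\Lambda_2)
\end{equation*}
which is not an eigenvalue of (\ref{eigen}) for $\eps=0$ or for $\eps=1/j$, $j\in\mathbb{N}$. It does not depend on $\sigma$. The \textbf{truncated nonlinearity} is
\begin{equation*}
g_\sigma(v):=v\,\min(|v|^{p-1},\lambda).
\end{equation*}
It is admissible, $|g_\sigma(v)|\leq|v|^p$, and its Lipschitz constant is $p\lambda$. Recall that $p\to1$ as $\sigma\to0$.

\begin{lemma}
\label{l_symm}
If $p\lambda<\Lambda_2$ and $H<0$, then $g_\sigma$ satisfies the curvature condition.
\end{lemma}
\begin{proof}
Let $W$ be a profile of finite energy for $\theta g_\sigma$, and let $\mathcal{R}$ be the reflection in a hyperplane containing the $x_n$-axis. The function $Z=W-W\circ\mathcal{R}$ is odd in a tangential direction. By density it is an admissible test function in (\ref{profile}), for $W$ and for $W\circ\mathcal{R}$. Proposition \ref{pr_hardy} gives
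\begin{equation*}
\Lambda_2\int_{\R^n_+}(V-V\circ\mathcal{R})^2d\mu\leq\int_{\CC_+}|\nabla Z|^2dm\leq p\lambda\int_{\R^n_+}(V-V\circ\mathcal{R})^2d\mu.
\end{equation*}
Hence $Z=0$, and $W$ is radial in $x'$. So all integrals in $\mathcal{K}[W]$ are equal, and for $W\not\equiv0$ the number $\mathcal{K}[W]$ is a positive multiple of $H$.
\end{proof}

Next we consider profiles for a linear function $g(v)=\lambda'v$. Write $X=e^y\Theta$ with $|\Theta|=1$, and $W=e^{-ay/2}\Psi(y,\Theta)$. Let $\mathbb{S}$ and $\mathbb{S}'$ be the intersections of the unit sphere with $\CC_+$ and with $\R^n_+$. Put
\begin{equation*}
Q(y):=\int_{\mathbb{S}}\Bigl(|\nabla_\Theta\Psi|^2+\frac{a^2}4\Psi^2\Bigr)dm-\lambda'\int_{\mathbb{S}'}\Psi^2,\qquad\mathcal{H}(y):=\frac12\Bigl(\int_{\mathbb{S}}\Psi_y^2\,dm-Q(y)\Bigr).
\end{equation*}
For $\chi$ depending only on $y$, the change of variables gives
\begin{equation}
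\label{flux}
\PP_\chi[W]=\int_\R\chi'(y)\mathcal{H}(y)\,dy.
\end{equation}
Since $\langle x,\nu\rangle=0$ on $\Sigma_+$, it follows from (\ref{poh}) that $\mathcal{H}$ is constant.

\begin{lemma}
\label{l_liouville}
Let $W$ be a profile for $g(v)=\lambda'v$. Assume that $W$ has finite energy, or that $\mathcal{H}=0$ and $\lambda'\in(\Lambda_1,\Lambda_2)$. Then $W\equiv0$.
\end{lemma}
\begin{proof}
If the energy is finite, then $\mathcal{H}$ is integrable by the Hardy inequalities. So $\mathcal{H}=0$ in both cases. Let $\mathcal{N}(y)=\int_{\mathbb{S}}\Psi^2dm$. Testing (\ref{profile}) with $\chi(y)W$ we get, in the sense of distributions,
\begin{equation*}
\frac12\mathcal{N}''=\int_{\mathbb{S}}\Psi_y^2\,dm+Q=2\int_{\mathbb{S}}\Psi_y^2\,dm.
\end{equation*}
Thus $\mathcal{N}$ is convex. It is bounded, hence constant, and $\Psi_y=0$. So $W$ is homogeneous of degree $-\frac a2$. Such a function has finite energy only if it vanishes.

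In the second case reflect $W$ oddly in $x_n$ and expand $\Psi$ in spherical harmonics in $x$. The homogeneous extension of given boundary data is unique, because the first integral in $Q$ is coercive. By Proposition \ref{pr_hardy}, a component of degree $\ell$ can be present only if $\lambda'=\Lambda_\ell$.
\end{proof}

The truncation is removed by the following estimate, whose proof is given in Sec. 7. Note that no bound on the energy is assumed.

\begin{lemma}
\label{l_ampl}
There is $\sigma_1=\sigma_1(n,s,\Omega)>0$ such that for $\sigma<\sigma_1$ every solution of (\ref{gen}) with $g=g_\sigma$ and $\eps=0$ satisfies $|v|^{p-1}\leq\lambda$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{th_mean}}]
Choose $\sigma_0<\min(\sigma_1,s)$ so that $p\lambda<\Lambda_2$ for $\sigma<\sigma_0$, and fix such a $\sigma$. We check the assumptions of Lemma \ref{l_minimax} for $g=g_\sigma$. Assumption (d) is Lemma \ref{l_symm}.

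(a) For $\eps=1/j$ the measure $|x|^\eps\mu$ is finite on $\Omega$, and the map $u\mapsto v$ is compact from $\DD$ to $L_2(|x|^\eps\mu)$. The function $g_\sigma(v)-\lambda v$ is bounded, and $\lambda$ is not an eigenvalue of (\ref{eigen}). Hence $J_\eps'$ is the sum of an invertible linear operator and a compact map with bounded range. This implies the Palais--Smale condition.

(b) Since $\lambda>\Lambda_1$, there is a smooth function $\phi$, compactly supported in $\{x_n>0,\ t\geq0\}$, with
\begin{equation*}
\int|\nabla\phi|^2dm<\lambda\int|x|^{-2s}\phi^2(x,0)\,dx.
\end{equation*}
Take $k$ dilates of $\phi$ with disjoint supports, so concentrated that they vanish outside $\Omega\times[0,\infty)$. Let $E_k$ be the span of their traces. The Stinga--Torrea extension has the least energy, so $\|u\|^2<\lambda\int v^2d\mu$ on $E_k\setminus\{0\}$. The strict inequality persists with the weight $|x|^\eps$ for small $\eps$. As $2G(v)/v^2\to\lambda$ at infinity, (b) follows.

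(c) Let $u_j$ be critical points of $J_{\eps_j}$, $\eps_j=1/j$, with bounded critical values. With $T=\lambda^{1/(p-1)}$ we have
\begin{equation*}
J_{\eps_j}[u_j]=\Bigl(\frac12-\frac1{p+1}\Bigr)\int_\Omega|x|^{\eps_j}\min(|v_j|,T)^{p+1}d\mu.
\end{equation*}
By Lemma \ref{l_bound}, $S_j:=\max|v_j|$ is finite and is attained at some point $x_j$. Hence
\begin{equation*}
\|u_j\|^2=\int_\Omega|x|^{\eps_j}g_\sigma(v_j)v_j\,d\mu\leq C(1+S_j^2).
\end{equation*}
It remains to exclude $S_j\to\infty$ along a subsequence. In that case the functions $u_j/S_j$ are bounded in $\DD$. They solve (\ref{gen}) with the nonlinearities $g_\sigma(S_jv)/S_j$, which converge uniformly to $\lambda v$. Lemma \ref{l_limit} gives either an eigenfunction of (\ref{eigen}) with $\eps=0$, or a non-trivial profile of finite energy for $\theta\lambda v$. The first is excluded by the choice of $\lambda$, and the second by Lemma \ref{l_liouville}.

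Thus the truncated problem with $\eps=0$ has solutions $u_k$ with $\frac12\|u_k\|^2\geq J_0[u_k]\to\infty$. By Lemma \ref{l_ampl}, $|v_k|\leq T$. Hence $g_\sigma(v_k)=|v_k|^{p-1}v_k$, and the functions $u_k$ solve (\ref{main}).
\end{proof}

\section{Estimate of the amplitude}
We first show that almost linear solutions cannot concentrate at the origin.

\begin{lemma}
\label{l_noconc}
Let $u_j$ be balanced tempered solutions of (\ref{gen}) with $\eps=0$ and $g=g_j$, where $g_j(v)\to\lambda v$ locally uniformly. If (\ref{growth}) holds, then $\inf r_j>0$.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{l_limit} gives a non-trivial profile $W$ for $g(v)=\lambda v$. We have $M_j(r)\leq C$ for $r\leq r_j$. The solutions are balanced, so (\ref{poh}) holds with $\chi=\varphi_{r_j}$. Summing (\ref{est2}) over dyadic shells, we get
\begin{equation*}
\bigl|\PP_{\varphi_{r_j}}[w_j]\bigr|\leq\frac12\int_\Sigma\varphi_{r_j}|\langle x,\nu\rangle|\,|\nabla w_j|^2dm\leq Cr_j.
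\end{equation*}
The left-hand side is dilation invariant, and by the strong convergence it tends to $|\PP_{\varphi_1}[W]|$. By (\ref{flux}) this limit equals $|\mathcal{H}|$. Hence $\mathcal{H}=0$, which contradicts Lemma \ref{l_liouville}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l_ampl}}]
Suppose that $\sigma_j\to0$ and that $u_j$ are solutions for $g_{\sigma_j}$ with $S_j^{p_j-1}>\lambda$, where $S_j=\max|v_j|=|v_j(x_j)|$. We replace $u_j$ by $u_j/S_j$. The new functions satisfy $\max|v_j|=1$, and they are balanced solutions of (\ref{gen}) with
\begin{equation*}
g_j(v)=v\,\min\bigl(S_j^{p_j-1}|v|^{p_j-1},\lambda\bigr).
\end{equation*}
The last factor lies between $\lambda\min(|v|^{p_j-1},1)$ and $\lambda$. Since $p_j\to1$, we have $g_j(v)\to\lambda v$ locally uniformly.

By Lemma \ref{l_noconc} the points $x_j$ stay away from the origin. By Lemma \ref{l_limit} a subsequence converges to a non-trivial tempered solution $u$ of
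\begin{equation*}
(-\Delta)^s_{Sp}u=\lambda|x|^{-2s}u,\qquad|v|\leq1.
\end{equation*}
By (\ref{poh}) and (\ref{est2}), $|\PP_{\varphi_r}[w_j]|\leq Cr$ for $r\leq r_*$. This bound passes to the limit, so $u$ is balanced.

We claim that $|v(x)|\leq C|x|^\delta$ for some $\delta>0$. If not, then for every $i\in\mathbb{N}$ there is $R_i>0$ such that
\begin{equation*}
B_i:=\sup_{x\in\Omega}\frac{|v(x)|}{\max(|x|,R_i)^{1/i}}\geq i.
\end{equation*}
Choose $z_i\in\Omega$ with $|v(z_i)|\geq\frac12L_i$, where $L_i:=B_i\max(|z_i|,R_i)^{1/i}$. Since $|v|\leq1$, we have $|z_i|^{1/i}\leq2/i$, and so $z_i\to0$. Moreover,
\begin{equation*}
\frac{|v(x)|}{L_i}\leq\biggl(\frac{\max(|x|,R_i)}{\max(|z_i|,R_i)}\biggr)^{1/i}\leq\max\Bigl(1,\frac{|x|}{|z_i|}\Bigr)^{1/i}.
\end{equation*}
Thus the functions $u/L_i$ satisfy (\ref{growth}) at the points $z_i\to0$. This contradicts Lemma \ref{l_noconc}, and the claim is proved.

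It follows that $v\in L_2(\mu)$. By (\ref{HS}), $|x|^{-2s}u$ belongs to the dual of $\DD$, and (\ref{repr}) shows that $u\in\DD$. So $\lambda$ is an eigenvalue of (\ref{eigen}) with $\eps=0$, contrary to its choice.
\end{proof}

\end{document}
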